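\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathbf H}
\newcommand{\WW}{\boldsymbol{\mathcal W}}
\newcommand{\BB}{\boldsymbol{\mathcal B}}
\newcommand{\HW}{\boldsymbol{\mathcal H}}
\newcommand{\FF}{\mathcal F}
\newcommand{\AR}{\boldsymbol{AR}}
\newcommand{\HL}{\mathbf{HLog}^3}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pf}{\operatorname{Pf}}

\title[The web by conics of a quartic del Pezzo surface]
{A short proof of Pirio's theorem on the web by conics of a quartic del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
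Pirio showed that ten properties of Bol's web have counterparts for the 10-web by conics on any smooth quartic del Pezzo surface. We give a short proof of all of them which can be checked by hand. The abelian relations are obtained by expanding the residues of logarithmic forms in the characters of $(\mathbf Z/2\mathbf Z)^4$. The characterization by hexagonal subwebs is obtained from a two-colouring of the vertices of the 5-cube.
\end{abstract}

\maketitle

The ground field is $\CC$. Webs are considered as germs at points where their foliations are regular and pairwise transverse, and equivalences may permute the foliations.

\section{\bf Introduction}

The five-term identity of the dilogarithm involves the rational functions
\[
x,\qquad y,\qquad \frac xy,\qquad \frac{1-y}{1-x},\qquad \frac{x(1-y)}{y(1-x)} .
\]
Their level curves form \emph{Bol's web} $\BB$, which is also the web of conics on the del Pezzo surface of degree 5. Castravet and Pirio \cite{CP} found that the conics on every del Pezzo surface of degree $d\le 6$ carry a similar identity, between hyperlogarithms of weight $7-d$. On a surface $X$ of degree 4 this is a ten-term identity $\HL$, and the ten pencils of conics form a web $\WW_X$.

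Recall that an \emph{abelian relation} of a web $\WW$ with first integrals $U_1,\dots,U_k$ is a tuple of 1-forms $f_i(U_i)\,dU_i$ whose sum is zero. These relations form a vector space $\AR(\WW)$, whose dimension is the \emph{rank} of $\WW$. The relations with three nonzero terms span the subspace $\AR_C(\WW)$ of \emph{combinatorial} relations.

\subsection{The ten properties of $\WW_X$}
The main result of \cite{Pi} is a list of properties of $\WW_X$ modelled on those of $\BB$. We keep the numbering of \cite[\S1.2]{Pi} and give each item the precise form it takes in \cite[\S4]{Pi}. The remaining terms are defined where they are used.

\begin{thm}[Pirio]\label{T:main}
Let $X$ be any smooth quartic del Pezzo surface.
\begin{enumerate}
\item[\bf 1.] {\bf [Geometric definition].} There are ten pencils of conics on $X$, and they form $\WW_X$.
\smallskip
\item[\bf 2.] {\bf [Non linearizability].} $\WW_X$ is not linearizable.
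\smallskip
\item[\bf 3.] {\bf [Abelian relations].} {\bf a.} Every abelian relation of $\WW_X$ is hyperlogarithmic, and
\begin{equation}\label{E:dec}
\AR(\WW_X)=\AR^1\oplus\AR^2_{\rm sym}\oplus\AR^2_{\rm asym}\oplus\langle\HL\rangle ,
\end{equation}
with summands of dimensions $20,5,10,1$. Moreover $\AR^1=\AR_C(\WW_X)$.

\noindent{\bf b.} The residues of $\HL$ span $\AR^2_{\rm asym}$. Under iterated residues, or under monodromy, $\HL$ generates the space $\AR^1\oplus\AR^2_{\rm asym}\oplus\langle\HL\rangle$ of all antisymmetric relations.

\noindent{\bf c.} Any basis of $\AR^2_{\rm asym}$ determines $\HL$ up to a scalar.
\smallskip
\item[\bf 4.] {\bf [Rank].} $\WW_X$ has the maximal rank $36$, so it is exceptional.
\smallskip
\item[\bf 5.] {\bf [Algebraization].} The pair $(X,\WW_X)$ is recovered canonically from any germ equivalent to $\WW_X$, either through the combinatorial relations or through the canonical map of any linearizable hexagonal 5-subweb.
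\smallskip
\item[\bf 6.] {\bf [Weyl group action].} The summands of \eqref{E:dec} are irreducible $W(D_5)$-modules. They are, in order, $V_{[2,21]}$, $V_{[\,\cdot\,,221]}$, $V_{[11,111]}$ and the signature.
\smallskip
\item[\bf 7.] {\bf [Characterization].} {\bf a.} A planar 10-web having, after relabelling, the same hexagonal 3-subwebs as $\WW_X$ is equivalent to $\WW_{X'}$ for some smooth quartic del Pezzo surface $X'$.

\noindent{\bf b.} Every local equivalence from $\WW_X$ to $\WW_{X'}$ extends to an isomorphism $X\to X'$.
\smallskip
\item[\bf 8.] {\bf [Gelfand--MacPherson construction].} $\WW_X$ is the pull-back of the Gelfand--MacPherson web on the quotient of the spinor tenfold by the Cartan torus of ${\rm Spin}_{10}$.
\smallskip
\item[\bf 9.] {\bf [Modularity].} $\WW_X$ is the pull-back of the 30-web of cross-ratios on ${\rm Conf}_6(\PP^2)$.
\smallskip
\item[\bf 10.] {\bf [Cluster web].} $\WW_X$ is defined by ten $\mathcal X$-cluster variables of type $D_4$, restricted to a surface birational to $X$.
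\end{enumerate}
\end{thm}

\subsection{Earlier work, and what is simplified}
Item {\bf 1} is classical. The exceptionality of $\WW_X$ was found by Pirio and by Robert and is proved in \cite[Theorem 5.1]{Pe}. The identity $\HL$ and its behaviour under the Weyl group come from \cite{Hlog,CP}. The other items are due to \cite{Pi}, where most of them rest on explicit computation in coordinates. We replace those computations as follows.
\begin{itemize}
\item Items {\bf 3} to {\bf 6} required linear algebra on explicit tensors and character computations in GAP. We use one basis of logarithmic 1-forms, in which each conic fibration contributes three binomials $\omega_{jk}\pm\omega_{lm}$ (Lemma \ref{L:basis}). In this basis $\HL$ is the identity $\partial\circ\partial=0$ in a 4-simplex.
\item Item {\bf 7.a} required a case analysis and the solution, by computer algebra, of a polynomial system of curvature equations. We use only the fact that four foliations of Bol's web determine the fifth. No equation has to be solved.
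\item Item {\bf 8} required formulas for ten facet maps, and item {\bf 10} a computer-generated list of 52 cluster variables. We use four monomials for the first, and sequences of at most five mutations for the second.
\end{itemize}

Several ingredients are borrowed. Symbols were used to find abelian relations by Robert and by Pereira \cite{Pe}. Recording a logarithmic form by its residues along the lines is the method of \cite{CP,Pi}. The proof of {\bf 7} in \cite{Pi} starts from the same classical facts (W3) and (W4) below. Lemma \ref{L:cross}(iii) is in \cite[\S3.5]{Pi}, and the alternation of two types of 5-subwebs inside $\WW_X$ itself was found by computation in \cite[\S4.3]{Pi}. The matrix in \S\ref{S:GM} is a variant of that of Sturmfels and Velasco \cite{SV}. The cluster variables in \S\ref{S:cluster} are, up to inversion and constant factors, those selected in \cite{Pi}. None of the results of \cite{Pi,Hlog,CP,Pe,SV} is assumed in the proofs.

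\subsection{Structure of the paper}
Section \ref{S:prelim} states the classical facts we use. Section \ref{S:Bol} contains one lemma on Bol's web. Theorem \ref{T:main} is proved in Section \ref{S:main}, and Section \ref{S:last} adds a complement and a question.

\section{\bf Background on webs, del Pezzo surfaces and hyperlogarithms}\label{S:prelim}

\subsection{Webs}
We use four classical facts, for which see \cite{BB,PP}.
\begin{itemize}
\item[(W1)] (Bol's bound.) A planar $k$-web has rank at most $(k-1)(k-2)/2$.
\item[(W2)] A 3-web is \emph{hexagonal} if and only if it has rank 1. Three pencils of lines form a hexagonal web. A $k$-web is called hexagonal when all its 3-subwebs are.
\item[(W3)] (Bol's theorem.) A hexagonal 5-web is equivalent to five pencils of lines or to $\BB$.
\item[(W4)] A local biholomorphism of $\PP^2$ sending four pairwise transverse foliations by lines to foliations by lines is projective \cite[Corollary 6.1.9]{PP}.
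\end{itemize}

\subsection{Lines and conics}\label{S:lines}
The following can be found in \cite[Chapter 8]{Do}. The surface $X$ is the blow-up of five points $p_1,\dots,p_5\in\PP^2$, no three collinear, and every such blow-up is a quartic del Pezzo surface. The anticanonical class $-K$ is very ample, and $K^2=4$. The sixteen lines of $X$ are the exceptional curves $E_i$, the strict transforms $\ell_{jk}$ of the lines $p_jp_k$, and that of the conic $C$ through the five points. Their sum $L$ is a normal crossing divisor of class $-4K$. We label them by the elements of the group
\[
G=\big\{x\in\{\pm1\}^5 : x_1x_2x_3x_4x_5=1\big\}.
\]
The label of $C$ has no minus sign, that of $\ell_{jk}$ has minus signs exactly at $j$ and $k$, and that of $E_i$ has its only plus sign at $i$. Let $\tau_i\in G$ be the label of $E_i$, so that multiplication by $\tau_i$ changes all signs but the $i$-th. The line $x$ meets exactly the five lines $\tau_ix$.

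There are ten conic fibrations $\varphi_i^\epsilon:X\to\PP^1$, with $1\le i\le5$ and $\epsilon=\pm$. The fibres of $\varphi_i^-$ are the lines through $p_i$, and those of $\varphi_i^+$ are the conics through the four other points. We write $\FF_i^\epsilon$ for the foliation, and often $c$ for the index $(i,\epsilon)$. The singular fibres are the $\ell_{ij}+E_j$ for $\varphi_i^-$, and $C+E_i$ and the $\ell_{jk}+\ell_{lm}$ for $\varphi_i^+$. In terms of labels:
\begin{equation}\label{E:fibres}
\text{the four singular fibres of $\varphi_i^\epsilon$ are the pairs $\{x,\tau_ix\}$ with $x_i=\epsilon$.}
\end{equation}
The Weyl group $W=W(D_5)=G\rtimes\mathfrak S_5$ acts on the labels $x$ and $(i,\epsilon)$ by sign changes and permutations.

\subsection{Hyperlogarithmic abelian relations}\label{S:symbols}
Let $\HH_c$ be the pull-back by $\varphi_c$ of the 3-dimensional space of 1-forms on $\PP^1$ with at most simple poles at the four critical values and no other poles. Set $\HH=\sum_c\HH_c$. Since $X$ has no nonzero holomorphic 1-form, an element $\alpha\in\HH$ is determined by its residues along the lines. \emph{We identify $\alpha$ with the function $x\mapsto\Res_x\alpha$ on $G$.} For $w\ge1$, put
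\[
\AR^w=\ker\Big(\bigoplus_c\HH_c^{\otimes w}\xrightarrow{\ \rm sum\ }\HH^{\otimes w}\Big).
\]
The space $\AR^2$ is the direct sum of its symmetric and antisymmetric parts.

Fix a base point at which the web is regular. Iterated integration from this point sends a \emph{symbol} $\alpha_1\otimes\dots\otimes\alpha_w\in\HH_c^{\otimes w}$ to a hyperlogarithm in $\varphi_c$. This map is injective on the tensor algebra of $\HH_c$ (see \cite{Br}). Iterated integrals along a path are multilinear in the forms, so symbols with sum zero give functions with sum zero. Taking differentials, we regard $\bigoplus_w\AR^w$ as a subspace of $\AR(\WW_X)$. Its elements are the \emph{hyperlogarithmic} relations.

For $\xi\in\HH^*$, contraction with the first tensor factor gives a map $\iota_\xi:\AR^w\to\AR^{w-1}$, where $\AR^0=0$. The \emph{residue} along the line $x$ is $\iota_\xi$ for $\xi=\Res_x$. These sixteen linear forms span $\HH^*$.

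\section{\bf Bol's web}\label{S:Bol}

Bol's web consists of four pencils of lines, with no three vertices collinear, and the pencil of conics through the vertices. By (W4) it is not linearizable. It is a subweb of $\WW_X$, which proves item {\bf 2}. Under $(x,y)\mapsto[0,1,\infty,x,y]$ it becomes the web of the five forgetful maps $\mathcal M_{0,5}\to\mathcal M_{0,4}$, so its symmetries permute its foliations transitively.

The cross-ratio of the tangent lines of a 4-web is a function which does not depend on the coordinates. When it is not constant, we call the foliation by its level curves the \emph{cross-ratio foliation} of the 4-web. This foliation does not depend on the order of the four tangents.

\begin{lem}\label{L:cross}
\begin{enumerate}
\item[(i)] For four pencils of lines with no three vertices collinear, the cross-ratio foliation is the pencil of conics through the vertices.
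\item[(ii)] If three of the vertices are collinear, the cross-ratio is constant or is a first integral of the fourth pencil.
\item[(iii)] Each foliation of $\BB$ is the cross-ratio foliation of the four others.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p_1,\dots,p_4$ be the vertices and $D_{jk}(p)=\det(p_j,p_k,p)$. The cross-ratio at $p$ is $D_{13}D_{24}/(D_{14}D_{23})$, which gives (i). For (ii), send the three collinear vertices to infinity. Three slopes are then constant, and the cross-ratio is a M\"obius function of the fourth. Finally (iii) follows from (i) by symmetry.
\end{proof}

\section{\bf The web $\WW_X$}\label{S:main}

\subsection{The logarithmic forms and the identity $\HL$}
The sixteen characters of $G$ are $1$, the $x_i$, and the ten products
\[
\omega_{jk}=\omega_{kj}=x_jx_k\qquad (j\ne k).
\]
They are linearly independent. We also write $\omega_J$ when $J=\{j,k\}$.

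\begin{lem}\label{L:basis}
The space $\HH_i^\epsilon$ has a basis made of the functions
\[
\eta^\epsilon_{i,jk}=(1+\epsilon x_i)\,x_jx_k=\omega_{jk}+\epsilon\,\omega_{lm},
\qquad \{i,j,k,l,m\}=\{1,\dots,5\},
\]
one for each of the three splittings $jk|lm$. The ten $\omega_{jk}$ form a basis of $\HH$.
\end{lem}

\begin{proof}
By \eqref{E:fibres} and the residue theorem on $\PP^1$, the space $\HH_i^\epsilon$ consists of the $\tau_i$-invariant functions which are supported on $\{x_i=\epsilon\}$ and have sum zero. The three functions above are of this kind, and they are independent. Using both signs $\epsilon$ gives the last assertion.
\end{proof}

In particular the action of $W$ on functions on $G$ permutes the spaces $\HH_c$. This defines its action on each $\AR^w$.

Given $i$, let $j<k<l<m$ be the other indices, and consider the generator
\[
\Omega_i^\epsilon=(-1)^i\,(\omega_{jk}+\epsilon\omega_{lm})\wedge(\omega_{kl}+\epsilon\omega_{jm})\wedge(\omega_{lj}+\epsilon\omega_{km})
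\]
of the line $\bigwedge^3\HH_i^\epsilon\subset(\HH_i^\epsilon)^{\otimes3}$.

\begin{prop}
The tuple $\HL=(\Omega_c)_c$ belongs to $\AR^3$.
\end{prop}

\begin{proof}
Put $[jkl]=\omega_{jk}\wedge\omega_{kl}\wedge\omega_{lj}\in\bigwedge^3\HH$. In $\Omega_i^++\Omega_i^-$ only the terms even in $\epsilon$ survive:
\[
\Omega_i^++\Omega_i^-=2(-1)^i\big([jkl]-[jkm]+[jlm]-[klm]\big).
\]
The sum over $i$ is twice the boundary of the boundary of the simplex $[12345]$, hence zero.
\end{proof}

We show next that $\dim\AR^3=1$. So this is the relation of \cite{CP}, up to a scalar.

\subsection{The abelian relations of $\WW_X$}

\subsubsection{Dimensions}
First, $\dim\AR^1=30-10=20$ by Lemma \ref{L:basis}.

Second, $\iota_\xi\Omega_c$ vanishes only if $\xi$ vanishes on $\HH_c$. Since the $\HH_c$ span $\HH$, the map
\begin{equation}\label{E:contr}
\HH^*\longrightarrow\AR^2_{\rm asym},\qquad \xi\longmapsto\iota_\xi\HL
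\end{equation}
is injective. Hence $\dim\AR^2_{\rm asym}\ge10$.

Third, consider the Petersen graph. Its ten vertices are the pairs $J\subset\{1,\dots,5\}$, and its fifteen edges are the splittings $e=J|J'$ of four indices into two pairs. Give each edge a weight $t_e\in\CC$, and form the tuple whose component of index $(i,\epsilon)$ is
\[
\sum_{e=J|J',\ i\notin J\cup J'}t_e\,(\omega_J+\epsilon\,\omega_{J'})^{\otimes2}.
\]
This tuple determines the weights. By the parallelogram law, its components add up to $2\sum_J\big(\sum_{e\ni J}t_e\big)\,\omega_J^{\otimes2}$. The vanishing of this sum imposes ten linear conditions on fifteen weights, so $\dim\AR^2_{\rm sym}\ge5$.

Together with $\HL$, we have found $20+10+5+1=36$ independent relations. By (W1) there are no others. This proves \eqref{E:dec} with the stated dimensions, and item {\bf 4}.

\subsubsection{The $W$-module structure}
We write $[\lambda]$ for the irreducible representation of a symmetric group attached to a partition $\lambda$. Suppose that a $W$-module is the sum of its $G$-eigenspaces for the ten characters $\omega_J$, and that the stabilizer $\mathfrak S_2\times\mathfrak S_3$ of $J$ acts on the corresponding eigenspace as $[\lambda]\otimes[\mu]$. Since $\mathfrak S_5$ permutes the eigenspaces transitively, the module is irreducible. It is the one denoted $V_{[\lambda,\mu]}$. For instance $\HH\simeq\HH^*\simeq V_{[2,3]}$. The module $V_{[\,\cdot\,,\mu]}$ is $[\mu]$ with trivial action of $G$.

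\smallskip\noindent\emph{Weight 1.}
The thirty vectors $h_{i,J}=(\eta^+_{i,J},\eta^-_{i,J})\in\HH_i^+\oplus\HH_i^-$, with $i\notin J$, form a basis of $\bigoplus_c\HH_c$ which is permuted by $\mathfrak S_5$. The group $G$ acts on $h_{i,J}$ by the character $\omega_J$, and the sum map sends $h_{i,J}$ to $2\omega_J$. So the $\omega_J$-eigenspace of $\AR^1$ is
\[
\Big\{\sum_{i\notin J}t_ih_{i,J}:\ \sum t_i=0\Big\}\simeq[2]\otimes[21],
\]
and $\AR^1\simeq V_{[2,21]}$.

\smallskip\noindent\emph{Weight 3.}
The transposition $(12)$ negates $\Omega_5^+$. The reflections of $W$ are all conjugate, so the line $\AR^3$ is the signature.

\smallskip\noindent\emph{Weight 2.}
By \eqref{E:contr}, $\AR^2_{\rm asym}\simeq\HH^*\otimes\AR^3\simeq V_{[11,111]}$. On $\AR^2_{\rm sym}$ the group $G$ acts trivially. This space is the kernel of an $\mathfrak S_5$-map from the permutation module on the edges of the Petersen graph to the one on its vertices. The map is onto, since its kernel has dimension 5. By Pieri's rule, the two modules are
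\[
{\rm Ind}_{\mathfrak S_4}^{\mathfrak S_5}\big([4]+[22]\big)=[5]+[41]+[32]+[221]
\qquad\text{and}\qquad [5]+[41]+[32].
\]
Hence $\AR^2_{\rm sym}\simeq V_{[\,\cdot\,,221]}$, and item {\bf 6} is proved.

\subsubsection{Residues and monodromy}
The map \eqref{E:contr} is bijective, so the residues of $\HL$ span $\AR^2_{\rm asym}$. The double residues span a nonzero submodule of $\AR^1$, hence all of it.

By the formula for iterated integrals along a composite path, continuation along a loop $\gamma$ replaces the symbol $\alpha_1\otimes\dots\otimes\alpha_w$ by
\[
\sum_{k\ge0}\Big(\int_\gamma\alpha_1\cdots\alpha_k\Big)\,\alpha_{k+1}\otimes\dots\otimes\alpha_w .
\]
So $\gamma-1$ acts as $\iota_\xi$, with $\xi=\int_\gamma$, plus a combination of products of two or more contractions. In particular it preserves $\AR^1\oplus\AR^2_{\rm asym}\oplus\AR^3$. If $\gamma$ is a meridian of the line $x$, then $\xi=2\pi\sqrt{-1}\,\Res_x$. Therefore, as $\gamma$ and $\gamma'$ run over the meridians, the relations $(\gamma-1)(\gamma'-1)\HL$ span $\AR^1$, and the relations $(\gamma-1)\HL$ span $\AR^2_{\rm asym}$ modulo $\AR^1$. This proves {\bf 3.b}.

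If $(\omega_J^*)$ is the basis dual to $(\omega_J)$, then $\HL=\sum_J\omega_J\otimes\iota_{\omega_J^*}\HL$ lies in $\HH\otimes\AR^2_{\rm asym}$. Conversely, an element of this space whose $c$-component lies in $\HH_c^{\otimes3}$ for each $c$ belongs to $\AR^3$. Thus, for any basis $(R_a)$ of $\AR^2_{\rm asym}$, the relation $\HL$ is, up to a scalar, the only nonzero sum $\sum_a\alpha_a\otimes R_a$, with $\alpha_a\in\HH$, which lies in $\bigoplus_c\HH_c^{\otimes3}$. This proves {\bf 3.c}.

\subsection{Hexagonal subwebs and the characterization of $\WW_X$}\label{S:hex}

\begin{prop}\label{P:triples}
A 3-subweb of $\WW_X$ is hexagonal if and only if it contains no pair $\{\FF_i^+,\FF_i^-\}$. Moreover $\AR_C(\WW_X)=\AR^1$.
\end{prop}

\begin{proof}
Let $i,j,k,l$ be distinct, choose any signs, and put $u=\epsilon_ix_i$, $v=\epsilon_jx_j$, $w=\epsilon_kx_k$. Then
\[
(1+u)(v-w)\,x_l+(1+v)(w-u)\,x_l+(1+w)(u-v)\,x_l=0 .
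\]
By Lemma \ref{L:basis}, the three terms are nonzero elements of $\HH_i^{\epsilon_i}$, $\HH_j^{\epsilon_j}$ and $\HH_k^{\epsilon_k}$. So the corresponding 3-subweb is hexagonal, and its relation is logarithmic.

On the other hand, $\HH_i^+\oplus\HH_i^-$ is spanned by the six $\omega_J$ with $i\notin J$, whereas for $j\ne i$ the three basis vectors of $\HH_j^\epsilon$ each involve a different $\omega_{ik}$. So the sum $\HH_i^++\HH_i^-+\HH_j^\epsilon$ is direct, and the same holds for the tensor powers of these spaces. All relations of $\WW_X$ are hyperlogarithmic, so none is carried by $(\FF_i^+,\FF_i^-,\FF_j^\epsilon)$ except zero.

Thus $\AR_C(\WW_X)$ is a nonzero submodule of the irreducible module $\AR^1$.
\end{proof}

This completes item {\bf 3}. The next statement is item {\bf 7.a}.

\begin{thm}\label{T:hex}
Let $\WW=(\FF_i^\pm)_{1\le i\le5}$ be a planar 10-web whose hexagonal 3-subwebs are exactly those containing no pair $\{\FF_i^+,\FF_i^-\}$. Then $\WW$ is equivalent to the web by conics of a smooth quartic del Pezzo surface.
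\end{thm}

\begin{proof}
Each vertex $\epsilon$ of the cube $\{\pm\}^5$ gives a hexagonal 5-web $\WW_\epsilon=(\FF_1^{\epsilon_1},\dots,\FF_5^{\epsilon_5})$. By (W3), it is equivalent to five pencils of lines (type P) or to $\BB$ (type B).

\emph{Adjacent vertices have different types.} Indeed, if they differ in the $i$-th sign, their webs share four foliations. If both had type B, then $\FF_i^+$ and $\FF_i^-$ would both be the cross-ratio foliation of these four, by Lemma \ref{L:cross}(iii), and so would be equal. If both had type P, the two linearizations would differ by a projective map, by (W4). The six foliations would then be pencils of lines in a single chart, and $(\FF_i^+,\FF_i^-,\FF_j^{\epsilon_j})$ would be hexagonal.

Hence some vertex $\epsilon$ has type P. Choose a chart in which $\WW_\epsilon$ consists of the pencils of lines through points $p_1,\dots,p_5$. The five neighbours of $\epsilon$ have type B. So, for each $i$, the foliation $\FF_i^{-\epsilon_i}$ is the cross-ratio foliation of the four pencils with vertices $p_j$, $j\neq i$, and it differs from these pencils. By Lemma \ref{L:cross}(ii), no three of the points are collinear. By Lemma \ref{L:cross}(i), $\FF_i^{-\epsilon_i}$ is the pencil of conics through the $p_j$, $j\ne i$. Therefore $\WW$ is the web by conics of the blow-up of $p_1,\dots,p_5$.
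\end{proof}

\subsection{Algebraization}
The two propositions of this subsection make up item {\bf 5}.

\subsubsection{From the combinatorial relations}
For a web $\WW$, let $(\alpha_a)$ be a basis of the space spanned by the components of the relations in $\AR_C(\WW)$. The 2-forms $\alpha_a\wedge\alpha_b$ define a map $\Psi_{\WW}=[\alpha_a\wedge\alpha_b]_{a<b}$ to a projective space. Up to a projective transformation, this map is intrinsically attached to $\WW$.

\begin{prop}\label{P:Psi}
For $\WW=\WW_X$, the $\alpha_a$ form a basis of $\HH$. The map $\Psi_{\WW}$ is the embedding of $X$ by the complete system $|-3K|$ into a linear subspace $\PP^{24}\subset\PP^{44}$.
\end{prop}

\begin{proof}
The components of $\AR_C(\WW_X)=\AR^1$ span a nonzero submodule of $\HH$, hence all of $\HH$. The wedge product of forms gives a map
\[
\textstyle\bigwedge^2\HH\longrightarrow H^0(X,K+L)=H^0(X,-3K).
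\]
By Riemann--Roch and Kodaira vanishing, the target has dimension $1+6K^2=25$. It remains to see that the image has dimension at least 25.

Let $\delta_J$ be the indicator function of a subset $J\subset\{1,\dots,5\}$. For a pair $J$ we have $\omega_J(\tau_nx)=(1-2\delta_J(n))\,\omega_J(x)$. So the double residue of the 2-form $\omega_J\wedge\omega_{J'}$ at the intersection of the lines $x$ and $\tau_nx$ is
\[
\omega_J(x)\,\omega_{J'}(\tau_nx)-\omega_J(\tau_nx)\,\omega_{J'}(x)
=2\,\omega_J(x)\,\omega_{J'}(x)\,\big(\delta_J(n)-\delta_{J'}(n)\big).
\]
View this as a function of $(x,n)$. Pairs $J,J'$ with one common element give the ten functions $2x_ix_j(\delta_i-\delta_j)$. Disjoint pairs give the fifteen functions $2x_i(\delta_{jk}-\delta_{lm})$, three for each $i$. These 25 functions are independent, because the characters are, and so are the three vectors $\delta_{jk}-\delta_{lm}$ for fixed $i$.
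\end{proof}

Thus, for any germ $\WW$ equivalent to $\WW_X$, the surface $X$ is the Zariski closure of the image of $\Psi_{\WW}$, and $\Psi_{\WW}$ carries $\WW$ to its web of conics.

\begin{proof}[Proof of item {\bf 7.b}]
A local equivalence $f$ from $\WW_X$ to $\WW_{X'}$ preserves the combinatorial relations. For corresponding bases we therefore have $\Psi_{\WW_X}=\Psi_{\WW_{X'}}\circ f$. The two embedded surfaces share an open subset, so they coincide. Then $\Psi_{\WW_{X'}}^{-1}\circ\Psi_{\WW_X}$ is an isomorphism extending $f$.
\end{proof}

In particular $\WW_X$ and $\WW_{X'}$ are equivalent if and only if $X\simeq X'$, that is, if and only if the two surfaces are blow-ups of the same configurations of five points.

\subsubsection{From a canonical map}
The tangent lines of a 5-web $\HW$ define its \emph{canonical map} $\Phi_{\HW}$, with values in $\mathcal M_{0,5}$. Viewing $\BB$ on $\mathcal M_{0,5}$, the pull-back $\Phi_{\HW}^*\BB$ consists of the cross-ratio foliations of the 4-subwebs of $\HW$. We write $\boxtimes$ for the superposition of webs.

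\begin{prop}
Let $\WW$ be equivalent to $\WW_X$, and let $\HW$ be a linearizable hexagonal 5-subweb. Then $\WW=\HW\boxtimes\Phi_{\HW}^*\BB$, and $X$ is the blow-up of the five vertices of the linear model of $\HW$. Conversely, every 10-web of the form $\HW\boxtimes\Phi_{\HW}^*\BB$, with $\HW$ a hexagonal 5-web, is equivalent to the web by conics of a smooth quartic del Pezzo surface.
\end{prop}

\begin{proof}
By Proposition \ref{P:triples}, $\HW$ is one of the webs $\WW_\epsilon$, and it has type P. The last paragraph of the proof of Theorem \ref{T:hex}, together with item {\bf 7.b}, gives the first assertion. Conversely, if $\HW\boxtimes\Phi_{\HW}^*\BB$ has ten distinct foliations, then $\HW$ is not equivalent to $\BB$, by Lemma \ref{L:cross}(iii). So it is equivalent to five pencils of lines, and parts (ii) and (i) of the lemma apply as before.
\end{proof}

\subsection{The Gelfand--MacPherson construction}\label{S:GM}
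Let $T$ be the Cartan torus of ${\rm Spin}_{10}$. The half-spin representation has the weights $x/2$, $x\in G$, so its weight coordinates $z_x$ are indexed by the lines of $X$. The spinor tenfold $\mathbb S_5\subset\PP^{15}$ is the closure of the set of points
\begin{equation}\label{E:Wick}
[z_C:z_{\ell_{jk}}:z_{E_i}]=[1:A_{jk}:\Pf_i A],
\end{equation}
where $A$ is a skew-symmetric $5\times5$ matrix, $j<k$, and $\Pf_iA$ is the Pfaffian of $A$ with row and column $i$ deleted \cite[\S2.3]{Ma}. Let $\mathcal Y$ be the quotient by $T$ of the open subset of $\mathbb S_5$ where no coordinate vanishes.

The facets of the weight polytope which are not simplices correspond to the ten conditions $x_i=\epsilon$. Keeping the eight coordinates $z_x$ with $x_i=\epsilon$ gives a map $\pi_i^\epsilon$ from $\mathcal Y$ to the quotient by $T$ of the coordinate torus of $\PP^7$. By definition \cite{GM,Pi}, these ten maps are the first integrals of the \emph{Gelfand--MacPherson web} on $\mathcal Y$.

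The four products $z_xz_{\tau_ix}$ with $x_i=\epsilon$ have the same weight. They define a $T$-invariant homomorphism from the coordinate torus of $\PP^7$ onto that of $\PP^3$, whose kernel is a connected torus of dimension 4. The image of $T$ also has dimension 4, the dimension of the facet, so it equals this kernel. Therefore
\begin{equation}\label{E:pi}
\pi_i^\epsilon=\big[\,z_xz_{\tau_ix}\,\big]_{x_i=\epsilon}\in\PP^3 .
\end{equation}

Let $Q$ and $L_{jk}=L_{kj}$ be homogeneous equations of $C$ and $\ell_{jk}$ in the plane. The embedding of Popov and Serganova--Skorobogatov \cite{SS}, used in \cite{Pi}, is given by suitably scaled equations of the sixteen lines. On $X\setminus L$ it thus has the form
\begin{equation}\label{E:f}
p\longmapsto[z_C:z_{\ell_{jk}}:z_{E_i}]=\big[Q(p):\beta_{jk}L_{jk}(p):\beta_i\big]\quad\bmod T,
\end{equation}
with nonzero constants $\beta_{jk},\beta_i$. This is well defined: scaling $p\in\CC^3$ by $t$ multiplies $z_x$ by $t^{(3+x_1+\dots+x_5)/4}$, which in $\PP^{15}$ is the action of an element of $T$. We include the existence of the constants in the following statement, which is item {\bf 8}.

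\begin{prop}
There are nonzero constants for which \eqref{E:f} takes its values in $\mathcal Y$. For any such constants, \eqref{E:f} is an embedding $f:X\setminus L\to\mathcal Y$, and $\pi_c\circ f$ is $\varphi_c$ followed by a linear embedding $\PP^1\subset\PP^3$.
\end{prop}

\begin{proof}
Choose a sixth point $q$ on the conic, and normalize the $L_{jk}$ so that $L_{jk}(q)=1$ for a fixed representative of $q$. For generic $b\in\CC^5$, set $\beta_{jk}=b_j-b_k$ and $A_{jk}=\beta_{jk}L_{jk}$. The quadratic form
\[
\Pf_iA=\beta_{jk}\beta_{lm}L_{jk}L_{lm}-\beta_{jl}\beta_{km}L_{jl}L_{km}+\beta_{jm}\beta_{kl}L_{jm}L_{kl}
\]
vanishes at $p_j,p_k,p_l,p_m$. It also vanishes at $q$, since $A(q)$ has rank 2. Hence $\Pf_iA=\beta_iQ$ for a constant $\beta_i$. The three products $L_{jk}L_{lm}$ satisfy only one linear relation, so $\beta_i=0$ for at most one value of the cross-ratio of $b_j,b_k,b_l,b_m$. A generic $b$ avoids this value. Now \eqref{E:f} is the point \eqref{E:Wick} attached to the matrix $A/Q$.

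By \eqref{E:pi} and \eqref{E:fibres}, the four coordinates of $\pi_c\circ f$ are equations of the four members of the pencil $\varphi_c$ which give its singular fibres. They span this pencil, which proves the last assertion. Finally $f$ is an embedding because $(\varphi_1^-,\varphi_2^-)$ already embeds $X\setminus L$.
\end{proof}

\subsection{Modularity}
The thirty maps ${\rm Conf}_6(\PP^2)\to\mathcal M_{0,4}$ are obtained by projecting from one of the six points and taking the cross-ratio of four of the others. Pull them back by $p\mapsto[p_1,\dots,p_5,p]$. The five projections from $p$ give the foliations $\FF_i^+$, by Lemma \ref{L:cross}(i). A projection from $p_i$ gives $\FF_i^-$ if $p$ is among the four chosen points, and a constant otherwise. This proves item {\bf 9}.

\subsection{$\WW_X$ as a cluster web}\label{S:cluster}
Consider the quiver of type $D_4$ with arrows $1\to0$, $2\to0$, $3\to0$, and with $\mathcal X$-variables $y_0,\dots,y_3$. Mutation at a vertex $k$ inverts $y_k$, multiplies $y_j$ by $1+y_k$ if $j\to k$, and divides $y_j$ by $1+y_k^{-1}$ if $k\to j$ \cite{FG}. If $k$ is a source or a sink, the quiver changes only by reversal of the arrows at $k$. Let $\lambda=(y_1/y_2,\,y_1/y_3)$. Item {\bf 10} is the following statement.

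\begin{prop}
There is a birational map from $X$ to a fibre of $\lambda$ under which ten $\mathcal X$-cluster variables become the ten conic fibrations.
\end{prop}

\begin{proof}
The map $(\varphi_4^-,\varphi_5^-)$ presents $X$ as the blow-up of $\PP^1\times\PP^1$ at four points $q_0,\dots,q_3$. Since $-K$ is ample, no two of them lie on a ruling, and the four do not lie on a curve of bidegree $(1,1)$. We can therefore put $q_1,q_2,q_3$ on the diagonal, and then choose coordinates $(s,t)$ such that
\[
q_0=(0,\infty),\qquad q_i=(-a_i,-a_i)\quad(i=1,2,3),
\]
with distinct $a_i\in\CC^*$. The ten pencils of conics are the two rulings, the six pencils of $(1,1)$-curves through two of the points, and the pencils of $(2,1)$-curves and of $(1,2)$-curves through all four.

The formulas $y_0=(t-s)/s$ and $y_i=s/a_i$ identify $X$ birationally with a fibre of $\lambda$. Write $P(s)=\prod_i(s+a_i)=s^3+e_1s^2+e_2s+e_3$. We perform the mutations in the table from left to right, with $i\ne j$ in $\{1,2,3\}$. In each row, every mutation before the last is at a source or a sink. The sign $\sim$ denotes equality up to a constant factor.
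\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{l|c|l|l}
\text{mutations}&y_0\text{ before the last one}&\text{resulting variable}&\text{pencil}\\ \hline
\text{none}& &y_1\sim s&(1,0)\\
0&\dfrac{t-s}{s}&y_1\sim t&(0,1)\\
i,0&\dfrac{t-s}{s+a_i}&y_j\sim\dfrac{s(t+a_i)}{s+a_i}&(1,1);\ q_0,q_i\\
i,j,0&\dfrac{s(t-s)}{(s+a_i)(s+a_j)}&y_i\sim\dfrac{t-s}{st+(a_i+a_j)s+a_ia_j}&(1,1);\ q_i,q_j\\
1,2,3,0&\dfrac{s^2(t-s)}{P(s)}&y_1\sim\dfrac{s(t-s)}{s^2t+e_1s^2+e_2s+e_3}&(2,1);\ \text{all}\\
0,1,2,3,0&\dfrac{s\,P(t)}{e_3(t-s)}&y_1\sim\dfrac{st^2+e_1st+e_2s+e_3}{t-s}&(1,2);\ \text{all}
\end{array}
\]
In each row, the numerator and the denominator of the resulting variable, read as forms of the indicated bidegree $(d,d')$, are independent and vanish at the indicated points. For $q_i$, set $s=t=-a_i$. For $q_0$, note that the monomial $s^0t^{d'}$ is absent. So the $1+1+3+3+1+1$ variables of the table define the ten pencils.
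\end{proof}

The proof of Theorem \ref{T:main} is complete.

\section{\bf A complement and a question}\label{S:last}

The proof of Theorem \ref{T:hex} gives slightly more. \emph{If one assumes only that the 80 triples containing no pair $\{\FF_i^+,\FF_i^-\}$ are hexagonal, then $\WW$ is equivalent to some $\WW_X$ or to ten pencils of lines.}

Indeed, the other triples served only to exclude two adjacent vertices of type P. If two such vertices exist, we may assume that $\FF_1^-,\FF_1^+,\FF_2^+,\dots,\FF_5^+$ are pencils of lines in one chart. Suppose that $\FF_2^-$, say, is not a pencil of lines in this chart. By (W4), both webs $(\FF_1^\pm,\FF_2^-,\FF_3^+,\FF_4^+,\FF_5^+)$ have type B. By Lemma \ref{L:cross}, $\FF_2^-$ is then a pencil of conics with two different sets of base points, which is absurd.

Burau characterized the 27-web by conics of a cubic surface by its hexagonal 3-subwebs (see \cite[\S2.2]{Pi}).

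\begin{question}
Does a colouring of the hexagonal 5-subwebs also prove Burau's theorem, and does it give analogues for del Pezzo surfaces of degrees 2 and 1?
\end{question}

\end{document}
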